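\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\let\geq\geqslant
\let\leq\leqslant
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of Weighted Birman Inequalities]{A Short Proof of the Weighted
Birman--Hardy--Rellich Inequalities with Logarithmic Refinements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 26D10, 34A40; Secondary: 35A23.}
\keywords{Birman--Hardy--Rellich inequalities, logarithmic refinements, skew-symmetric operators.}

\begin{abstract}
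Gesztesy, Littlejohn, Michael, and Pang refined Birman's inequalities by power weights and
iterated logarithms. A typical consequence of their theorem is
\[
\int_0^\rho dx\, x^\alpha \big|f^{(m)}(x)\big|^2 \geq \int_0^\rho dx\, x^{\alpha-2m}
\bigg[A(m,\alpha)+B(m,\alpha)\sum_{k=1}^N\prod_{p=1}^k[\ln_p(\gamma/x)]^{-2}\bigg]|f(x)|^2
\]
for $f\in C_0^\infty((0,\rho))$. We derive the whole theorem, with all its further terms, in
all four of its cases, for every $\alpha\in\bbR$, and including strictness, from one norm
identity for symmetrized derivatives. The identity follows from the product rule and
integration by parts. The proof uses no change of variables, no higher-order differential
equation, and no previously known Hardy-type inequality.

The argument applies unchanged to vector-valued functions. It also leads to a short proof that
the constants $A$ and $B$ are optimal.
\end{abstract}

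\maketitle

\section{Introduction}\label{s1}

In 1961 Birman \cite{Bi66} placed the inequalities of Hardy ($m=1$) and Rellich ($m=2$) in the
infinite sequence
\begin{equation}\label{1.1}
\int_0^\infty dx\,\big|f^{(m)}(x)\big|^2\geq\frac{[(2m-1)!!]^2}{2^{2m}}
\int_0^\infty dx\,x^{-2m}|f(x)|^2,\quad f\in C_0^m((0,\infty)),\; m\in\bbN.
\end{equation}
Gesztesy, Littlejohn, Michael, and Pang \cite[Theorem~3.1]{GLMP22} extended \eqref{1.1} to
arbitrary power weights and added three groups of logarithmic terms on the right. This note
gives a short, self-contained proof of their theorem.

We keep their notation. The two kinds of iterated logarithms and the iterated exponentials are
\begin{align}
&\ln_1(y)=\ln(y), && \ln_{p+1}(y)=\ln(\ln_p(y)), && p\in\bbN,\notag\\
&L_1(y)=(1-\ln(y))^{-1}, && L_{p+1}(y)=L_1(L_p(y)), && p\in\bbN,\label{1.2}\\
&e_0=0, && e_{p+1}=\exp(e_p), && p\in\bbN\cup\{0\}.\notag
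\end{align}
Empty sums are $0$ and empty products are $1$. For $m\in\bbN$ and $\alpha\in\bbR$ put
$a_j=(2j-1-\alpha)/2$ and
\begin{equation}\label{1.3}
A(m,\alpha)=\prod_{j=1}^m a_j^2,\qquad
B(m,\alpha)=\frac14\sum_{k=1}^m\prod_{\substack{j=1\\ j\neq k}}^m a_j^2 .
\end{equation}
At most one $a_j$ vanishes, so $B(m,\alpha)>0$. Let $c_k(m,\alpha)$ be the coefficient of
$\lambda^k$ in $\prod_{j=1}^m(\lambda^2-a_j^2)$. Setting $\lambda^2=-z$ gives
\begin{equation}\label{1.4}
\prod_{j=1}^m\big(a_j^2+z\big)=\sum_{j=0}^m|c_{2j}(m,\alpha)|\,z^j
=A(m,\alpha)+4B(m,\alpha)z+\dots+z^m .
\end{equation}

One of the four cases of the theorem is the following. If $1\leq\ell\leq m$, $N\in\bbN$,
$\gamma\geq e_N\rho$, and $t_p=\ln_p(\gamma/x)$, then
\begin{equation}\label{1.5}
\int_0^\rho dx\,x^\alpha\big|f^{(m)}(x)\big|^2\geq
\int_0^\rho dx\,x^{\alpha-2\ell}\,W(x)\big|f^{(m-\ell)}(x)\big|^2,
\quad f\in C_0^\infty((0,\rho)),
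\end{equation}
where
\begin{align}\label{1.6}
\begin{split}
W&=A(\ell,\alpha)+B(\ell,\alpha)\sum_{k=1}^N\prod_{p=1}^k t_p^{-2}\\
&\quad+\sum_{j=2}^\ell|c_{2j}(\ell,\alpha)|\,t_1^{-2j}
\bigg[A(j,0)+B(j,0)\sum_{k=1}^{N-1}\prod_{p=1}^k t_{p+1}^{-2}\bigg].
\end{split}
\end{align}
The other three cases concern the interval $(\rho,\infty)$ and the logarithms $L_p$.

The proof in \cite{GLMP22} transforms the differential expression $(x^\alpha f^{(m)})^{(m)}$
of order $2m$ by a substitution of Hartman--M\"uller-Pfeiffer type. It identifies the new
coefficients from a fundamental system of solutions, which requires
$\alpha\notin\{1,\dots,2m-1\}$, and recovers the excluded values by a limit. The inequalities
then follow by an induction over $N$ that starts from \eqref{1.1}. The computation is carried
out once for each of the four cases.

We work instead in the single space $L^2(I;dx)$, where $I$ is the underlying interval. To each
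function $t$ on $I$ with $t'\neq0$ we attach a skew-symmetric derivative $D_t$. The product
rule shows that $D_t^m$, multiplied on both sides by suitable powers of $t$, is a polynomial in
$D_{\ln t}$. Taking norms gives an identity that passes from $t$ to $\ln t$. The theorem is
this identity used three ways: at $t=x$ it produces the coefficients $|c_{2j}(\ell,\alpha)|$,
at $t=t_1$ it produces $A(j,0)$ and $B(j,0)$, and at $t=t_2,\dots,t_N$ it produces the sum of
iterated logarithms. Remark \ref{r3.3} records what this owes to earlier work.

Section \ref{s2} contains the identity, and Section \ref{s3} the theorem and its extensions to
$N=\infty$ and to Sobolev spaces. Vector-valued functions are treated in Section \ref{s4}.
Appendix \ref{sA}, which the main proof does not use, deals with optimality.

\section{An Identity for Symmetrized Derivatives}\label{s2}

Let $I\subseteq(0,\infty)$ be an open interval, and let $(\,\cdot\,,\,\cdot\,)$ and
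$\|\cdot\|$ be the inner product and norm of $L^2(I;dx)$. All operators act on
$C_0^\infty(I)$, and smooth functions act by multiplication. For real-valued
$t\in C^\infty(I)$ with nowhere vanishing derivative, define
\begin{equation}\label{2.1}
D_t=\frac12\bigg(\frac1{t'}\,\frac{d}{dx}+\frac{d}{dx}\,\frac1{t'}\bigg)
=\frac1{t'}\,\frac{d}{dx}+\frac12\bigg(\frac1{t'}\bigg)'.
\end{equation}
Integration by parts gives $(D_tu,v)=-(u,D_tv)$. Also, $D_x=d/dx$ and
$D_{\kappa\pm t}=\pm D_t$ for $\kappa\in\bbR$.

\begin{lemma}\label{l2.1}
Suppose in addition that $t>0$, and let $s=\kappa\pm\ln t$ with $\kappa\in\bbR$. Then for all
$m\in\bbN$, $\alpha\in\bbR$, and $g\in C_0^\infty(I)$,
\begin{equation}\label{2.2}
\big\|t^{\alpha/2}D_t^m g\big\|^2
=\sum_{j=0}^m|c_{2j}(m,\alpha)|\,\big\|D_s^j\big(t^{\alpha/2-m}g\big)\big\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $E=D_{\ln t}=\pm D_s$. Since $1/(\ln t)'=t/t'$, definition \eqref{2.1} gives
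$E=tD_t+\frac12$. Hence, by the product rule,
\begin{equation}\label{2.3}
t^{1/2-a}\,D_t\,t^{1/2+a}=tD_t+\tfrac12+a=E+a,\quad a\in\bbR.
\end{equation}
Multiply these operators for $a=a_1,\dots,a_m$, from left to right. The inner powers of $t$
cancel because $a_{j+1}=a_j+1$, and we are left with
\begin{equation}\label{2.4}
t^{\alpha/2}\,D_t^m\,t^{m-\alpha/2}=(E+a_1)\cdots(E+a_m).
\end{equation}
Let $u=t^{\alpha/2-m}g$. As $E$ is skew-symmetric, \eqref{2.4} and \eqref{1.4} yield
\[
\big\|t^{\alpha/2}D_t^m g\big\|^2=\bigg(u,\prod_{j=1}^m\big(a_j^2-E^2\big)u\bigg)
=\sum_{j=0}^m|c_{2j}(m,\alpha)|\,\big\|E^ju\big\|^2. \qedhere
\]
\end{proof}

\section{The Power-Weighted Inequalities with Logarithmic Refinements}\label{s3}

The following is \cite[Theorem~3.1]{GLMP22}, with its four inequalities written as one.

\begin{theorem}\label{t3.1}
Let $\ell,m,N\in\bbN$ with $\ell\leq m$, let $\alpha\in\bbR$, and let
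$\rho,\gamma,\tau\in(0,\infty)$. Choose $I$ and $t_1,\dots,t_N$ in one of the following ways:
\[
\begin{array}{llll}
(i) & I=(\rho,\infty), & \rho\geq e_N\gamma, & t_p(x)=\ln_p(x/\gamma);\\[1mm]
(ii) & I=(\rho,\infty), & \rho\geq\tau, & t_p(x)=1/L_p(\tau/x);\\[1mm]
(iii) & I=(0,\rho), & \gamma\geq e_N\rho, & t_p(x)=\ln_p(\gamma/x);\\[1mm]
(iv) & I=(0,\rho), & \tau\geq\rho, & t_p(x)=1/L_p(x/\tau).
\end{array}
\]
Then for all $f\in C_0^\infty(I)$,
\begin{align}
&\int_I dx\,x^\alpha\big|f^{(m)}\big|^2
\geq A(\ell,\alpha)\int_I dx\,x^{\alpha-2\ell}\big|f^{(m-\ell)}\big|^2\notag\\
&\quad+B(\ell,\alpha)\sum_{k=1}^N\int_I dx\,x^{\alpha-2\ell}
\prod_{p=1}^k t_p^{-2}\,\big|f^{(m-\ell)}\big|^2\label{3.1}\\
&\quad+\sum_{j=2}^\ell|c_{2j}(\ell,\alpha)|A(j,0)\int_I dx\,x^{\alpha-2\ell}\,
t_1^{-2j}\big|f^{(m-\ell)}\big|^2\notag\\
&\quad+\sum_{j=2}^\ell|c_{2j}(\ell,\alpha)|B(j,0)\sum_{k=1}^{N-1}\int_I dx\,x^{\alpha-2\ell}\,
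t_1^{-2j}\prod_{p=1}^k t_{p+1}^{-2}\,\big|f^{(m-\ell)}\big|^2.\notag
\end{align}
The inequality is strict unless $f\equiv0$. The values $\alpha\in\{1,3,\dots,2\ell-1\}$, for
which the first term on the right vanishes, are included.
\end{theorem}

\begin{proof}
Put $t_0=x$ and $t_{N+1}=\ln t_N$. In each of the four cases,
\begin{equation}\label{3.2}
t_p>0\quad\text{and}\quad t_{p+1}=\kappa_p\pm\ln t_p\quad\text{on $I$},\qquad 0\leq p\leq N,
\end{equation}
with constants $\kappa_p$. Indeed, for $1\leq p\leq N$ one has $t_p>e_{N-p}\geq0$ in $(i)$ and
$(iii)$, while in $(ii)$ and $(iv)$ one uses $t_1>1$ and $1/L_{p+1}=1+\ln(1/L_p)$. By
\eqref{3.2} no $t_p'$ has a zero, so Lemma \ref{l2.1} applies to each pair
$(t,s)=(t_p,t_{p+1})$. Abbreviate
\[
D_p=D_{t_p},\qquad g=f^{(m-\ell)},\qquad u=x^{\alpha/2-\ell}g,\qquad
S=\sum_{k=2}^N(t_2\cdots t_k)^{-2}.
\]

The lemma for $t=x$, with parameters $(\ell,\alpha)$, reads
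\begin{equation}\label{3.3}
\big\|x^{\alpha/2}g^{(\ell)}\big\|^2
=A(\ell,\alpha)\|u\|^2+\sum_{j=1}^\ell|c_{2j}(\ell,\alpha)|\,\big\|D_1^ju\big\|^2 .
\end{equation}
The lemma for $t=t_1$, with parameters $(j,0)$ and only the first two terms kept, gives
\begin{equation}\label{3.4}
\big\|D_1^ju\big\|^2\geq A(j,0)\big\|t_1^{-j}u\big\|^2
+4B(j,0)\big\|D_2\big(t_1^{-j}u\big)\big\|^2 .
\end{equation}
The lemma for $t=t_k$, $1\leq k\leq N$, with parameters $(1,0)$, reads
\begin{equation}\label{3.5}
\|D_kv\|^2=\tfrac14\|v/t_k\|^2+\|D_{k+1}(v/t_k)\|^2,\quad v\in C_0^\infty(I).
\end{equation}
Using \eqref{3.5} for $k=2,\dots,N$ in turn, we get
\begin{equation}\label{3.6}
4\|D_2v\|^2=\int_I dx\,S|v|^2+4\big\|D_{N+1}\big(v/(t_2\cdots t_N)\big)\big\|^2 .
\end{equation}

Now insert \eqref{3.6}, with $v=t_1^{-j}u$ and without its last term, into \eqref{3.4}, and
insert the result into \eqref{3.3}:
\begin{equation}\label{3.7}
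\big\|x^{\alpha/2}f^{(m)}\big\|^2\geq\int_I dx\,\bigg\{A(\ell,\alpha)
+\sum_{j=1}^\ell|c_{2j}(\ell,\alpha)|\,t_1^{-2j}\big[A(j,0)+B(j,0)S\big]\bigg\}|u|^2 .
\end{equation}
Since $|c_2(\ell,\alpha)|=4B(\ell,\alpha)$ and $A(1,0)=B(1,0)=1/4$, the term $j=1$ in the
braces is $B(\ell,\alpha)t_1^{-2}(1+S)$. Thus \eqref{3.7} is \eqref{3.1}.

If $f\not\equiv0$, then $u\not\equiv0$. The term dropped from \eqref{3.6} is then positive,
because the first-order linear equation $D_{N+1}y=0$ has no nonzero solution of compact
support. For $j=\ell$ that term enters with the factor $B(\ell,0)>0$, so \eqref{3.7} is strict.
\end{proof}

\begin{corollary}\label{c3.2}
In cases $(ii)$ and $(iv)$, Theorem \ref{t3.1} also holds with $N=\infty$.
\end{corollary}

\begin{proof}
The hypotheses do not involve $N$, so \eqref{3.1} follows by monotone convergence. For
strictness, let $f\not\equiv0$ and choose $\rho'\in I$ between $\rho$ and the support of $f$.
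Apply \eqref{3.1} with both $\rho$ and $\tau$ replaced by $\rho'$. This strictly decreases every
$t_p$ on the support of $f$. As $B(\ell,\alpha)>0$, it strictly increases the (finite)
right-hand side.
\end{proof}

\begin{remark}\label{r3.3}
$(i)$ The closest earlier work is \cite{GLMP22} itself, and we know of no other proof that
covers all orders and all terms of \eqref{3.1}. The plan of splitting the left-hand side into
contributions of orders $j=0,\dots,\ell$ and estimating each separately comes from there. In
fact, \eqref{3.3} is unitarily equivalent to the decomposition which \cite{GLMP22} obtains from
the substitutions of Hartman \cite{Ha48} and M\"uller-Pfeiffer \cite{MP81}. The simplification
consists in proving this decomposition by the cancellation in \eqref{2.4}, and in proving it
for every function $t$. It is then valid for all $\alpha$ at once, it does not distinguish the
four cases, and it also estimates its own terms. Birman's inequality is no longer an input; it
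follows from \eqref{2.2} with $t=x$, $\alpha=0$. The induction over the family of higher-order
inequalities is replaced by the telescoping sum \eqref{3.6}.

$(ii)$ The individual ingredients have precedents. For $t=x$, formula \eqref{2.4} is Euler's
classical factorization, and $E=x\,d/dx+1/2$ generates dilations. Dilation invariance was used
for sharp Hardy--Rellich constants by Herbst \cite{He77} and Yafaev \cite{Ya99}, and Ozawa and
Yuasa \cite{OY17} relate Hardy-type equalities to commutation relations. Exact remainder
identities are due to Machihara, Ozawa, and Wadade \cite{MOW16} in first order. In higher
order they were obtained by iteration by Ruzhansky and Suragan \cite{RS17} and by Huang and Ye
\cite{HY24}, whose identities are close to the case $t=x$ of \eqref{2.2}. The first-order
inequality contained in \eqref{3.6} has its roots in \cite{Ha48}; see \cite{BFT03} for the
logarithms $L_p$. A factorization proof of case $(iii)$ for $m=1$ is given by Gesztesy, Pang,
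and Stanfill \cite[Lemma~2.1]{GPS24}.

$(iii)$ Only \eqref{3.2} was used, so \eqref{3.1} holds for any such chain of logarithms on
any interval $I\subseteq(0,\infty)$. Keeping the dropped terms, one finds that the two sides of
\eqref{3.1} differ by exactly
\[
\sum_{j=1}^\ell|c_{2j}(\ell,\alpha)|\bigg\{4B(j,0)
\bigg\|D_{N+1}\frac{t_1^{-j}u}{t_2\cdots t_N}\bigg\|^2
+\sum_{i=2}^j|c_{2i}(j,0)|\,\big\|D_2^i\big(t_1^{-j}u\big)\big\|^2\bigg\}.
\]
\end{remark}

The passage to Sobolev spaces (cf.\ \cite[Theorem~3.5]{GLMP22}) is routine. Let
$\dot H_0^m(I;x^\alpha dx)$ be the completion of $C_0^\infty(I)$ in the norm
$\|x^{\alpha/2}f^{(m)}\|$.

\begin{theorem}\label{t3.4}
Inequality \eqref{3.1} holds for all $f\in\dot H_0^m(I;x^\alpha dx)$.
\end{theorem}

\begin{proof}
Let $\{f_n\}\subset C_0^\infty(I)$ be a Cauchy sequence in this norm. The weight $W$ in
\eqref{1.6} is at least $B(\ell,\alpha)t_1^{-2}>0$. Hence \eqref{3.1}, applied to $f_n-f_{n'}$
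for $\ell=1,\dots,m$, shows that $f_n$ converges in $H^m_{\rm loc}(I)$ to some $f$, and then
$\|x^{\alpha/2}(f_n-f)^{(m)}\|\to0$. This identifies the completion with a space of functions.
Along a subsequence $f_n^{(m-\ell)}\to f^{(m-\ell)}$ a.e., and Fatou's lemma gives \eqref{3.1}
for $f$.
\end{proof}

\section{The Vector-Valued Case}\label{s4}

The results of \cite[Sect.~4]{GLMP22} need no additional argument.

\begin{theorem}\label{t4.1}
Let $\cH$ be a separable complex Hilbert space. Theorems \ref{t3.1} and \ref{t3.4} and
Corollary \ref{c3.2} hold for $\cH$-valued $f$, with $\|\cdot\|_{\cH}$ in place of the absolute
value.
\end{theorem}

\begin{proof}
Let the operators act on $C_0^\infty(I;\cH)\subset L^2(I;dx;\cH)$. There $D_t$ is still
skew-symmetric and injective, and \eqref{2.3} still holds. The proofs above apply as written.
\end{proof}

\appendix
\section{Optimality of $A(\ell,\alpha)$ and $B(\ell,\alpha)$}\label{sA}

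Optimality of $A$ is proved in \cite[Appendix~A]{GLMP22}, and optimality of $B$ is the subject
of the separate paper \cite{GMP22}. The identities of Section \ref{s3} give both quickly. Put
$\omega_k=(t_1\cdots t_k)^{-1}$, with $\omega_0=1$.

\begin{theorem}\label{tA.1}
In the setting of Theorem \ref{t3.1}, let $0\leq K\leq N$ and $\varepsilon>0$. Then some
$f\in C_0^\infty(I)$ satisfies
\begin{equation}\label{A.1}
\int_I dx\,x^\alpha\big|f^{(m)}\big|^2<\int_I dx\,x^{\alpha-2\ell}
\bigg[A(\ell,\alpha)+B(\ell,\alpha)\sum_{k=1}^K\omega_k^2+\varepsilon\,\omega_K^2\bigg]
\big|f^{(m-\ell)}\big|^2 .
\end{equation}
Thus neither $A(\ell,\alpha)$ nor any one of the $N$ constants $B(\ell,\alpha)$ in \eqref{3.1}
can be increased, even if all subsequent terms are deleted.
\end{theorem}

\begin{proof}
For $g\in C_0^\infty(I)$ and $u=x^{\alpha/2-\ell}g$ set
\[
R(g)=\big\|x^{\alpha/2}g^{(\ell)}\big\|^2-A(\ell,\alpha)\|u\|^2
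-B(\ell,\alpha)\sum_{k=1}^K\|\omega_ku\|^2 .
\]
By \eqref{2.1}, $D_s\big(|s'|^{1/2}\varphi(s)\big)=|s'|^{1/2}\varphi'(s)$, and therefore
\begin{equation}\label{A.2}
\big\|D_s^j\big(|s'|^{1/2}\varphi(s)\big)\big\|^2=\int_{s(I)}dy\,\big|\varphi^{(j)}(y)\big|^2,
\quad \varphi\in C_0^\infty(s(I)).
\end{equation}
In all four cases, each $t_p$ with $p\geq1$ maps $I$ onto an interval that is unbounded above.
Fix $\chi\in C_0^\infty((1,2))$ with $\int dy\,|\chi(y)|^2=1$, and for large $n$ define
\[
v_n=|t_{K+1}'|^{1/2}\chi(t_{K+1}/n),\qquad u_n=v_n/\omega_K,\qquad g_n=x^{\ell-\alpha/2}u_n .
\]
By \eqref{A.2}, $\|\omega_Ku_n\|^2=n$ and $\|D_{K+1}^jv_n\|^2=O(n^{1-2j})$. We claim that
$R(g_n)\to0$. For $K=0$ this is immediate from \eqref{3.3}. For $K\geq1$, \eqref{3.3} and
\eqref{3.5} with $k=1,\dots,K$ give
\[
R(g_n)=4B(\ell,\alpha)\|D_{K+1}v_n\|^2
+\sum_{j=2}^\ell|c_{2j}(\ell,\alpha)|\,\big\|D_1^ju_n\big\|^2,
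\]
so only the terms with $j\geq2$ need attention.

Regard $t_2,\dots,t_{K+1}$ as functions of $t=t_1$. Then $dt_{p+1}/dt=\omega_p$, so that
\[
u_n=|t_1'|^{1/2}w_n(t_1),\qquad w_n=\omega_K^{-1/2}\chi(t_{K+1}/n).
\]
Let $\theta=t\,d/dt$, and let $\cP$ be the algebra of polynomials in $1/t_2,\dots,1/t_K$. For
$1\leq p\leq K$ one has $\theta t_{p+1}=\theta\ln t_p=t\omega_p\in\cP$. Hence
$\theta\cP\subseteq\cP$ and $\theta\omega_K^{-1/2}\in\omega_K^{-1/2}\cP$. It follows that
\[
t^jw_n^{(j)}=\theta(\theta-1)\cdots(\theta-j+1)w_n
=\omega_K^{-1/2}\sum_{i=0}^jP_{i,j}\,n^{-i}\chi^{(i)}(t_{K+1}/n),
\]
with $P_{i,j}\in\cP$ independent of $n$. Since $t_{p+1}\leq1+\ln t_p\leq t_p$, on the support
of $w_n$ we have $t_1\geq\dots\geq t_{K+1}\geq n\geq1$, and the last sum is bounded uniformly
in $n$. By \eqref{A.2}, for $2\leq j\leq\ell$,
\[
\big\|D_1^ju_n\big\|^2\leq C\int_n^\infty dt\,t^{-3}(1+\ln t)^{K-1}\longrightarrow0,
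\]
which proves the claim.

The quadratic form $Q(g)=R(g)-\varepsilon\|\omega_Ku\|^2$ is thus negative at $g_n$ for all
large $n$. Let $r=m-\ell$ and fix a large $n$. The functions $g_n,g_{2n},\dots,g_{2^rn}$ have
disjoint supports, so $Q$ is negative at each of their nonzero linear combinations. One such
combination $g$ satisfies the $r$ linear conditions $\int_I dx\,x^ig(x)=0$, $0\leq i<r$.
Integrating $g$ from the left $r$ times then produces $f\in C_0^\infty(I)$ with $f^{(r)}=g$,
and $Q(g)<0$ is \eqref{A.1}.
\end{proof}

\begin{remark}\label{rA.2}
The conditions on $\gamma$ cannot be relaxed either. If they fail, then $I$ contains the point
$x_0=e_N\gamma$ in case $(i)$, or $x_0=\gamma/e_N$ in case $(iii)$, and $t_N$ has a simple zero
at $x_0$. The right-hand side of \eqref{3.1} is then infinite for every $f$ supported near
$x_0$ with $f^{(m-\ell)}(x_0)\neq0$.
\end{remark}

\end{document}
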